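\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate, a4wide, tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Qb}{Q^{\circledast}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\surf}{\mathcal{S}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\defn}[1]{\textsl{#1}}
\newcommand{\ext}[3]{[{#1}\,#2\,{#3}]}

\title{Non-kissing and non-crossing complexes through two coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Palu, Pilaud and Plamondon proved that the non-kissing complex of a locally gentle bound quiver is isomorphic to the accordion and slalom complexes of a dissected surface, and that these complexes are pure and thin.
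We give a short, self-contained proof.
The past and the future of a walk at a vertex are encoded by two real numbers, and non-kissing walks form a chain in the plane.
A linear formula in these numbers draws the walks as disjoint curves.
Counting the places where walks separate bounds the size of a face, and splicing two neighbours in a chain gives purity and the flips.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of the main results of Y.~Palu, V.~Pilaud and P.-G.~Plamondon~\cite{PPP18} on the \emph{non-kissing complex} of a locally gentle bound quiver $\bar Q=(Q,I)$ and the \emph{non-crossing complex} of a dissected surface.
The three theorems below are theirs \cite[Thm.~4.10, Thm.~4.25, Prop.~5.12, Cor.~5.17]{PPP18}, and we prove them in the same generality.

The first one matches quivers with surfaces.
We obtain it by gluing one square for each vertex of $Q$.

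\begin{theorem*}[\ref{thm:bijection}]
Locally gentle bound quivers, up to isomorphism, are in bijection with oriented marked surfaces carrying dual cellular dissections $(\D,\D^*)$, up to homeomorphism.
\end{theorem*}

The second one is the central statement.

\begin{theorem*}[\ref{thm:iso}]
The non-kissing complex of $\bar Q$, the $\D$-accordion complex and the $\D^*$-slalom complex are isomorphic, and so are their reduced versions.
\end{theorem*}

Our tool is a pair of coordinates $(x,y)$, whose digits in base $4$ are the signs of the letters of a walk before and after a given vertex.
Two walks kiss exactly when $x$ and $y$ order them in opposite ways at some vertex.
In the square of that vertex, we draw the walk as the straight segment from abscissa $4x+y$ to abscissa $x+4y$.
These segments fit together, spiral into the punctures when they should, and are disjoint for non-kissing walks.

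\begin{theorem*}[\ref{thm:pure} and \ref{thm:thin}]
These complexes are pure, and the reduced ones are thin.
A reduced facet has $|Q_0|$ elements.
An unreduced facet has $3|Q_0|-|Q_1|+p$ elements, where $p$ is the number of infinite straight walks.
Mutation is given by an explicit exchange of tails.
\end{theorem*}

Here the argument is a count.
Each bending walk of a face creates two \emph{forks}, and there are $2|Q_0|$ places for forks, each holding at most one.
At an empty place, two neighbouring walks can be spliced in two ways, and either splice extends the face.
A short induction on $\g$-vectors shows that a face of codimension one has no third extension.

We close with the earlier work and the ideas that we borrow.
The non-kissing complex was introduced for grids in~\cite{McC17} and for gentle algebras in~\cite{PPP17,BDM17}.
Slaloms and accordions on a disk are studied in~\cite{GM18,MP17}, and the surface of a gentle algebra in~\cite{OPS18}.
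In~\cite{PPP18}, the equivalence between kissing and crossing is read from a local picture.
Purity and thinness are proved there with distinguished arrows: additional lemmas handle oriented cycles, and the uniqueness of distinguished arrows and the flips are imported from~\cite{PPP17}.
Other approaches go through representation theory~\cite{AIR14,GNP23,AY20,ABD26} or through triangulations of spaces of flows~\cite{DKK12,Ber25,ABD26}.
The proof below needs none of these results, and it treats finite and infinite walks together.
Its only outside input is elementary surface topology.

The dictionary between curves and words is the standard one, also used in~\cite{PPP18}.
The orders measured by $x$ and $y$ are those of V.~Danilov, A.~Karzanov and G.~Koshevoy~\cite{DKK12}, and on a face they give the countercurrent order of~\cite{McC17,PPP17}.
Detecting crossings by lexicographic orders goes back at least to J.~Birman and C.~Series~\cite{BS84}, and our coordinates are the usual coding of a horseshoe.
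Forks are a version of the right special factors of combinatorics on words~\cite{Cas97}, where non-kissing has a counterpart in the order condition for interval exchanges~\cite{FHZ26}.
Splices are modelled on the flips of~\cite{McC17,PPP17}.
The statement of Lemma~\ref{lem:g} is known from the work of T.~Aoki and T.~Yurikusa~\cite{AY20}.
Our contribution is the explicit drawing and the direct proofs of Section~\ref{sec:properties}.

\section{Non-kissing complex}

\subsection{Quivers, walks and states}

A \defn{locally gentle bound quiver} $\bar Q=(Q,I)$ is a finite quiver with an ideal generated by paths of length two, subject to two conditions.
Each vertex has at most two incoming and two outgoing arrows.
Each arrow $\alpha$ has at most one successor $\beta$ with $\alpha\beta\in I$, at most one with $\alpha\beta\notin I$, and likewise for predecessors.
We put $n=|Q_0|$.

The \defn{blossoming quiver} $\Qb$ is obtained by attaching new leaves, called \defn{blossoms}, and adding relations, so that each $a\in Q_0$ has incoming arrows $\alpha,\alpha'$ and outgoing arrows $\beta,\beta'$ with
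\begin{equation}\label{eq:local}
\alpha\beta,\ \alpha'\beta'\in I \qquad\text{and}\qquad \alpha\beta',\ \alpha'\beta\notin I.
\end{equation}
A loop counts both as incoming and as outgoing.

A \defn{letter} is an arrow of $\Qb$, with sign $+$, or the formal inverse of an arrow, with sign $-$.
A \defn{string} is a finite or infinite word of composable letters that contains no factor $\ell\ell^{-1}$, no relation and no inverse of a relation.
A change of sign in a string is a \defn{corner}: a \defn{peak} for $-+$ and a \defn{deep} for $+-$.

\begin{definition}
A \defn{directed walk} is a string with finitely many corners that cannot be extended at either end.
Thus each end reaches a blossom or runs forever around an oriented cycle.
A \defn{walk} is a directed walk up to inversion.
It is \defn{straight} if it has no corner, and \defn{bending} otherwise.
\end{definition}

The two directions of a walk are distinct, since the centre of a self-inverse word would be a factor $\ell\ell^{-1}$ or a self-inverse letter.
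Each arrow lies on exactly one straight walk.
There are $2n-|Q_1|$ finite straight walks, one for each arrow starting at a blossom.
We write $p$ for the number of infinite ones, that is, of primitive oriented cycles without relations up to rotation.

By~\eqref{eq:local}, a string passes through $a$ either from the pair $\{\alpha,\beta\}$ to the pair $\{\alpha',\beta'\}$, or the other way.
A \defn{state} is a vertex of $Q$ together with one of these two directions, so there are $2n$ states.
\emph{One letter of each sign enters a state, one letter of each sign leaves it, and all four combinations are strings.}
For the first direction, the entering letters are $\alpha,\beta^{-1}$ and the leaving letters are $\beta',\alpha'^{-1}$.

Let $u$ be a finite directed string of $Q$, where a string of length zero is a state.
We write $\ext{\varepsilon}{u}{\delta}$ for $u$ preceded by the letter of sign $\varepsilon$ and followed by the letter of sign $\delta$.
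The strings $\ext{\varepsilon}{u}{}$ and $\ext{}{u}{\delta}$ are defined likewise.

\begin{definition}
A walk $\omega$ \defn{kisses} a walk $\omega'$, possibly equal to $\omega$, if for some $u$ and suitable directions, $\omega$ contains $\ext{-}{u}{+}$ and $\omega'$ contains $\ext{+}{u}{-}$.
The faces of the \defn{non-kissing complex} are the sets of walks in which no walk kisses itself or another one.
Straight walks take part in no kiss.
The \defn{reduced} complex is the restriction to bending walks.
\end{definition}

\subsection{Two coordinates}

A \defn{marked walk} at a state $h$ is a directed walk cut at a passage through $h$.
We regard it as a pair of words, its \defn{past} and its \defn{future}.
Let $\varepsilon_{-1},\varepsilon_{-2},\dots$ be the signs of the past and $\varepsilon_1,\varepsilon_2,\dots$ those of the future, both read away from the mark and completed by zeros after a blossom.
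Put
\[
x=\sum_{k\ge1}\varepsilon_{-k}\,4^{-k}, \qquad y=\sum_{k\ge1}\varepsilon_{k}\,4^{-k}, \qquad\text{so that } x,y\in[-\tfrac13,\tfrac13].
\]
Reversing the walk, and moving the mark across a letter of sign $\varepsilon$, act respectively by
\begin{equation}\label{eq:moves}
(x,y)\mapsto(-y,-x) \qquad\text{and}\qquad (x,y)\mapsto\Big(\frac{x+\varepsilon}{4},\,4y-\varepsilon\Big).
\end{equation}

\begin{lemma}\label{lem:coord}
At a given state, $x$ determines the past and $y$ determines the future.
A walk $\omega$ kisses $\omega'$ if and only if they can be marked at a common state so that $x<x'$ and $y>y'$.
\end{lemma}

\begin{proof}
Two different futures at $h$ agree up to some state and then leave it by letters of opposite signs.
Since $4^{-k}>\sum_{j>k}4^{-j}$, the one leaving by $+$ has the larger $y$.
The same holds for pasts and $x$.
So $x<x'$ and $y>y'$ hold exactly when the mark lies in a common factor $u$ that extends to $\ext{-}{u}{+}$ in $\omega$ and to $\ext{+}{u}{-}$ in $\omega'$.
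\end{proof}

For a face $F$, let $F_h$ be the set of all markings at $h$ of the walks of $F$, in both directions.
By Lemma~\ref{lem:coord}, \emph{$F_h$ is a chain for the componentwise order on $(x,y)$}.
By~\eqref{eq:moves}, inversion reverses this order, and moving two marks along a common factor preserves it.

\section{Accordion complex and slalom complex}

Let $\surf$ be a compact oriented surface with two disjoint finite sets of marked points, $V$ (green) and $V^*$ (red), which alternate on every boundary component.
Interior marked points are \defn{punctures}.
A pair of \defn{dual cellular dissections} consists of a family $\D$ of arcs with green endpoints and a family $\D^*$ of arcs with red endpoints such that:
\begin{itemize}
\item the arcs of each family have disjoint interiors and cut $\surf$ into disks, called \defn{faces};
\item each face of $\D$ contains exactly one red point, and each face of $\D^*$ exactly one green point, either in its interior or on its unique boundary edge;
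\item each arc $a$ of $\D$ crosses exactly one arc $a^*$ of $\D^*$, once, and conversely.
\end{itemize}
Every marked point is assumed to be an endpoint of an arc.
Homeomorphisms preserve the orientation and the colours.

Choose a \defn{blossom point} between any two consecutive marked points of the boundary.
A \defn{curve} avoids the marked points, its interior avoids the boundary, and each of its ends reaches a blossom point or spirals into a puncture.
Curves are taken up to proper homotopy in $\surf\smallsetminus(V\cup V^*)$, keeping the blossom ends and the directions of the spirals.
Those that can be shrunk into arbitrarily small neighbourhoods of a point are discarded.
Two curves \defn{cross} if they have no representatives with disjoint interiors.
A curve \defn{crosses itself} if it has no representative with embedded interior.

\begin{definition}\label{def:accordion}
Take a curve without removable intersections with $\D$ or $\D^*$.
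\begin{enumerate}[(i)]
\item It is a \defn{$\D$-accordion} if each of its pieces in a face of $\D$ joins two consecutive edges and cuts off their angle, bounding with them a disk without the red point.
\item It is a \defn{$\D^*$-slalom} if, whenever it passes from a face of $\D^*$ to the next, the green points of these faces lie on opposite sides of it.
A puncture lies on the left when the curve turns counterclockwise around it.\footnote{In the arXiv version of~\cite{PPP18}, Definition~3.11 is printed with $\D$ in place of $\D^*$. We follow the meaning used there in the proof of Proposition~3.13.}
\end{enumerate}
By convention, each green puncture is also an accordion and a slalom, and crosses nothing.
\end{definition}

The faces of the \defn{accordion complex} are the sets of accordions without crossings or self-crossings.
The \defn{slalom complex} is defined in the same way.
The \defn{reduced} complexes omit the \defn{external} elements, namely the green punctures and the curves that cut off a single boundary marked point.

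\section{Non-kissing versus non-crossing}

\subsection{One square for each vertex}

The bound quiver of $\D$ has one vertex for each arc of $\D$.
It has one arrow for each angle between consecutive arcs, oriented counterclockwise around the green apex.
Two consecutive angles of a face give a relation.
The angles between an arc and the boundary provide the blossom arrows.

\begin{theorem}\label{thm:bijection}
This construction is a bijection from surfaces with dual cellular dissections, up to homeomorphism, to locally gentle bound quivers, up to isomorphism.
\end{theorem}

\begin{proof}
In each face of $\D$, join the red point to all the corners of the face without crossing $\D^*$.
If the red point is on the boundary, two of these segments are boundary segments.
The segments cut $\surf$ into squares, one for each arc $a$, with diagonals $a$ and $a^*$.
Each side of a square is crossed by the arrow of the corresponding angle, with the green endpoint on its left.
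Hence the sides of a square are alternately incoming and outgoing, and a path of length two is a relation exactly when it turns around a red corner.
This is~\eqref{eq:local}, so the quiver is locally gentle.

Conversely, given $\bar Q$, label a square as in Figure~\ref{fig:square} for each vertex.
By~\eqref{eq:local}, the labelling is unique up to a half-turn.
For each arrow of $Q$, glue the two sides carrying it, matching the colours.
An incoming side is always glued to an outgoing side, so the result is an oriented surface, and the colours alternate on its boundary.
The green diagonals cut the squares into triangles, which assemble into one disk around each red point.
The same holds with the colours exchanged.
So the diagonals form dual cellular dissections, and the two constructions undo each other.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\draw (-1.667,0)--(0,-1.667)--(1.667,0)--(0,1.667)--cycle;
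\draw[green!60!black, thick] (-1.667,0)--(1.667,0);
\draw[red, dashed] (0,-1.667)--(0,1.667);
\fill[green!60!black] (-1.667,0) circle (2.3pt) (1.667,0) circle (2.3pt);
\fill[red] (0,-1.667) circle (2.3pt) (0,1.667) circle (2.3pt);
\draw[->] (-1.3,-1.3)--(-0.7,-0.7); \node[left] at (-1.3,-1.3) {$\alpha$ (sign $+$)};
\draw[->] (0.7,-0.7)--(1.3,-1.3); \node[right] at (1.3,-1.3) {$\beta$ (sign $-$)};
\draw[->] (1.3,1.3)--(0.7,0.7); \node[right] at (1.3,1.3) {$\alpha'$ (sign $-$)};
\draw[->] (-0.7,0.7)--(-1.3,1.3); \node[left] at (-1.3,1.3) {$\beta'$ (sign $+$)};
\end{tikzpicture}
\caption{The square of a vertex. The left and right corners are green, the top and bottom ones are red. The two states are the two directions across the horizontal diagonal. The signs are those of a walk going upwards.}
\label{fig:square}
\end{figure}

\subsection{Walks, accordions and slaloms}

Remove the marked points from $\surf$.
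The universal cover of each component is then made of squares without corners, glued in the pattern of the tree that covers the corresponding component of $\Qb$.
A lifted curve determines two distinct leaves or ends of this tree, and these do not change under homotopy.
For a spiral, the end is given by the squares met while turning around the puncture.
Removing backtracks makes the curve follow the geodesic between these two points.
We call the result \defn{taut}.

Curves are therefore classified by the word of sides that their taut representatives cross.
The words that occur are those without a factor $\ell\ell^{-1}$ whose ends reach a blossom or turn forever around a puncture, except the words that only turn around one puncture.

\begin{proposition}\label{prop:walks}
A curve is an accordion if and only if it is a slalom, if and only if its word is a walk.
With green punctures matched to infinite straight walks, this gives a bijection $\omega\mapsto\gamma(\omega)$ from walks to accordions.
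It sends the straight walks to the external accordions.
\end{proposition}

\begin{proof}
A taut curve traverses a square in one of three ways.
\begin{enumerate}[(a)]
\item It cuts off a green corner. It crosses only $\D$, and the sign does not change.
\item It joins opposite sides. It crosses $\D$ and $\D^*$, and the sign changes.
\item It cuts off a red corner. It crosses only $\D^*$, and the sign does not change.
\end{enumerate}
Case (c) is a relation or its inverse, so the word is a walk exactly when (c) never occurs.

A piece of the curve in a face of $\D$ meets one or more sides issuing from the red point, separated by traversals of type (c).
It cuts off a single angle exactly when it meets only one side.
So the curve is an accordion exactly when (c) never occurs.

In a face of $\D^*$, the green point is on the left or on the right according as the sign is $+$ or $-$.
So the curve is a slalom exactly when the sign changes at each crossing with $\D^*$, that is, when (c) never occurs.

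Finally, a string of constant sign turns around one green point.
Hence the infinite ends of walks are spirals into green punctures, and the straight walks correspond to the green points.
\end{proof}

\subsection{Kisses and crossings}

\begin{lemma}\label{lem:draw}
If $F$ is a finite non-kissing face, then the accordions $\gamma(\omega)$, for $\omega\in F$, neither cross each other nor cross themselves.
\end{lemma}

\begin{proof}
We may discard the infinite straight walks.
Realize each square as $|X|+|Y|\le\frac53$, glued isometrically to its neighbours.
Given a state, place the square so that the state goes upwards, with the $X$-axis pointing left.
Draw a marked walk with coordinates $(x,y)$ as the straight segment
\[
\text{from the lower boundary at } X=4x+y \quad\text{to the upper boundary at } X=x+4y.
\]
These abscissas have the signs of the entering and the leaving letter.
Their absolute values lie in $[\frac13,\frac53)$, since $\frac53$ is reached only by infinite straight walks.
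So the segment joins the correct sides and avoids the corners.

By~\eqref{eq:moves}, the segment does not depend on the direction of the walk, and its exit abscissa is the entry abscissa of the next segment.
Along an infinite end, $(x,y)$ tends to $\pm(\frac13,\frac13)$, so the segments converge to the green puncture around which they turn.
Thus the segments of $\omega$ form a representative of $\gamma(\omega)$, once each endpoint on the boundary of $\surf$ is moved to the blossom point of its side.

Both $4x+y$ and $x+4y$ are strictly increasing on the chain $F_h$.
So the segments in a square are pairwise disjoint.
After the endpoints are moved, they are still distinct and weakly in the same order at both ends, so they meet only at blossom points.
\end{proof}

\begin{lemma}\label{lem:cross}
If $\omega$ kisses $\omega'$, then $\gamma(\omega)$ crosses $\gamma(\omega')$. This includes the case $\omega=\omega'$.
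\end{lemma}

\begin{proof}
Let $\omega$ contain $\ext{-}{u}{+}$ and $\omega'$ contain $\ext{+}{u}{-}$.
Take arbitrary representatives, and lift them so that their geodesics share a lift of $u$.
The squares of this lift form a polygon.
The first geodesic enters it on the right and leaves it on the left, while the second enters on the left and leaves on the right.
So the four sides used alternate between the two geodesics around the polygon.
Each of the four ends of the lifted curves lies on, or eventually stays beyond, its own side.

Enlarge the polygon to a finite connected union $K$ of squares that contains both lifts, apart from infinite tails lying beyond these sides.
Then $K$ is a disk with finitely many boundary points removed.
Follow each tail until it first meets $\partial K$.
We obtain two paths in $K$ whose four endpoints alternate on $\partial K$, so they intersect by the Jordan curve theorem.
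The intersection is not a blossom point, because the four ends are distinct.
It projects to a crossing.
If $\omega=\omega'$, we use two lifts of the same representative.
They are different lifts, so the projection is a self-crossing.
\end{proof}

\begin{theorem}\label{thm:iso}
Let $\bar Q$ and $(\D,\D^*)$ correspond under Theorem~\ref{thm:bijection}.
The $\D$-accordion complex equals the $\D^*$-slalom complex, and $\gamma$ is an isomorphism from the non-kissing complex of $\bar Q$ to this complex.
The same holds for the reduced complexes.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:walks} identifies the ground sets.
Being a face is a condition on subsets of size at most two, and Lemmas~\ref{lem:draw} and~\ref{lem:cross} show that the two conditions agree.
\end{proof}

\section{Purity and thinness}\label{sec:properties}

By Theorem~\ref{thm:iso}, it suffices to work with walks.
We use the following observation twice.

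\begin{lemma}\label{lem:window}
Let $\Omega$ be a finite set of directed walks and let $\omega\in\Omega$ be bending.
Some finite factor of $\omega$ containing a corner has exactly one occurrence in the walks of $\Omega$.
\end{lemma}

\begin{proof}
Mark $\omega$ at a corner.
The walks of $\Omega$ have finitely many other corners.
Each gives a different marked walk, because either the directed walk or the number of corners in the past differs.
A long enough factor around the mark detects all these differences.
\end{proof}

\subsection{Forks}

A \defn{fork} of a set of directed walks is a past that is continued by $+$ in one of their markings and by $-$ in another.
For a face, we use both directions of each walk.

\begin{lemma}\label{lem:forks}
Let $F$ be a finite face consisting of all the straight walks and $k$ bending walks.
Then $F$ has exactly $2k$ forks, and at most one at each state.
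In particular $k\le n$.
\end{lemma}

\begin{proof}
Suppose that two forks at one state have coordinates $x<x'$.
Continuing the first by $+$ and the second by $-$ gives $y>0>y'$, which is a kiss.

For the count, start from the directed straight walks, which have no fork, and add the $2k$ directed bending walks one at a time.
Let $\omega$ be the walk being added.
Call a position of $\omega$ \emph{old} if the part of $\omega$ before it is also the beginning of a walk already present.
The first corner is old, thanks to the straight walks.
No position after the factor given by Lemma~\ref{lem:window} is old.
So there is a last old position, and it is not the end of $\omega$.

The past at this position is continued with one sign by the earlier walks and with the other sign by $\omega$, so it becomes a fork.
At earlier positions, $\omega$ adds no new continuation.
The past at a later position occurs in no earlier walk, and it occurs only once in $\omega$ because it contains the first corner.
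Hence $\omega$ creates exactly one fork.
\end{proof}

\subsection{Splices and purity}

For marked walks $\mu,\nu$ at the same state, the \defn{splice} $\mu|\nu$ is the walk with the past of $\mu$ and the future of $\nu$.

\begin{lemma}\label{lem:splice}
Let $F$ be a face, and let $\mu<\nu$ be consecutive in a chain $F_h$.
Then $F\cup\{\mu|\nu\}$ and $F\cup\{\nu|\mu\}$ are faces.
\end{lemma}

\begin{proof}
We treat $\mu|\nu$.
For $\nu|\mu$, exchange the two signs and reverse all inequalities.
The inverse of $\mu|\nu$ is $\nu^{-1}|\mu^{-1}$, and $\nu^{-1}<\mu^{-1}$ are again consecutive.

Suppose that $w_1=\ext{-}{u}{+}$ and $w_2=\ext{+}{u}{-}$ both occur in $F\cup\{\mu|\nu\}$.
For $i=1,2$, there are a position $t_i$ in $u$ and marked walks $\mu_i\le\nu_i$ of $F$, equal or consecutive, such that $w_i$ follows $\mu_i$ before $t_i$ and $\nu_i$ after $t_i$.
Indeed, if the occurrence of $u$ in $w_i$ contains the splicing point, we take this point.
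Otherwise $w_i$ lies in a single walk of $F$, and we take $\mu_i=\nu_i$ and any $t_i$.

Comparing pasts gives $\mu_1<\mu_2$ at $\min(t_1,t_2)$.
Comparing futures gives $\nu_1>\nu_2$ at $\max(t_1,t_2)$.
We contradict the latter, using that the order is preserved along common factors.
\begin{itemize}
\item Suppose $t_1\le t_2$. At $t_1$, no element lies strictly between $\mu_1$ and $\nu_1$, so $\nu_1\le\mu_2$. Both follow $u$ up to $t_2$, where we get $\nu_1\le\mu_2\le\nu_2$.
\item Suppose $t_1>t_2$. At $t_2$ we have $\mu_1<\mu_2\le\nu_2$. Both $\mu_1$ and $\nu_2$ follow $u$ up to $t_1$, where $\mu_1<\nu_2$ forces $\nu_1\le\nu_2$. \qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{prop:extend}
Let $F$ be a face consisting of all the straight walks and fewer than $n$ bending walks.
Then some state $h$ has no fork.
For any such $h$, the chain $F_h$ has a largest element $\mu$ leaving by $-$ and a smallest element $\nu$ leaving by $+$.
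The splices $\mu|\nu$ and $\nu|\mu$ are distinct bending walks outside $F$, and each of them extends $F$ to a face.
\end{proposition}

\begin{proof}
The state $h$ exists by Lemma~\ref{lem:forks}.
The straight walks provide elements of $F_h$ leaving by either sign.
Since $F$ is finite and the signs of a walk are eventually constant, $F_h$ can accumulate only at $\pm(\frac13,\frac13)$.
So the part $y<0$ of the chain has a largest element $\mu$, and the part $y>0$ has a smallest element $\nu$.
They are consecutive, and Lemma~\ref{lem:splice} applies.

As $h$ has no fork, we have $x(\mu)<x(\nu)$, and also $y(\mu)<y(\nu)$.
So $\mu|\nu$ kisses $\nu|\mu$.
Since each of them forms a face with $F$, they are distinct and neither belongs to $F$.
\end{proof}

\begin{theorem}\label{thm:pure}
All faces are finite.
Every facet of the reduced non-kissing complex has $n$ elements, and every facet of the non-kissing complex has $3n-|Q_1|+p$ elements.
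\end{theorem}

\begin{proof}
Lemma~\ref{lem:forks}, applied to finite subsets, shows that a face has at most $n$ bending walks.
A facet contains the $2n-|Q_1|+p$ straight walks, and it has at least $n$ bending walks by Proposition~\ref{prop:extend}.
\end{proof}

\begin{example}
Let $Q$ be one loop $\alpha$ without relation, with blossom arrows $\alpha'$ incoming and $\beta$ outgoing.
Let $F$ consist of the two straight walks.
At the state entered by $\alpha$, we find $\mu=\beta^{-1}\alpha'^{-1}$ and $\nu=\cdots\alpha\alpha\cdots$.
The splices $\beta^{-1}\alpha\alpha\cdots$ and $\cdots\alpha\alpha\,\alpha'^{-1}$ are the two opposite spirals in a punctured disk.
\end{example}

\subsection{Thinness and mutation}

The \defn{$\g$-vector} $\g(\omega)\in\mathbb{R}^{Q_0}$ has as its $a$-th entry the number of peaks of $\omega$ at $a$ minus the number of deeps at $a$.

\begin{lemma}\label{lem:g}
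Let $m$ be a non-negative real function on bending walks whose support is a face.
Then $\sum_\omega m(\omega)\,\g(\omega)$ determines $m$.
\end{lemma}

\begin{proof}
For a finite string $w$ with a corner, let $N(w)$ count the occurrences of $w$ in both directions of all walks $\omega$, with weights $m(\omega)$.
This number is finite.
We show by induction on the length that the given vector determines $N$.

Write $w=\ext{\varepsilon}{u}{\delta}$.
As there is no kiss, one of $N\ext{-}{u}{+}$ and $N\ext{+}{u}{-}$ vanishes, so their difference determines both.
If $u$ has length zero, this difference is an entry of the given vector.
If $u$ contains a letter $+$, then $\ext{-}{u}{}$ and $\ext{}{u}{-}$ are shorter strings with a corner, and
\[
N\ext{-}{u}{}=N\ext{-}{u}{+}+N\ext{-}{u}{-}, \qquad N\ext{}{u}{-}=N\ext{+}{u}{-}+N\ext{-}{u}{-}.
\]
Subtracting gives the difference, and then either equation gives $N\ext{-}{u}{-}$.
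Symmetrically, if $u$ contains a letter $-$, we obtain the difference and $N\ext{+}{u}{+}$.
This covers every $w$ with a corner.

Now let $m$ and $m'$ give the same vector, and let $\omega$ lie in one of the supports.
Apply Lemma~\ref{lem:window} to both directions of the walks in the two supports.
The resulting factor $w$ of $\omega$ satisfies $m(\omega)=N(w)=m'(\omega)$.
\end{proof}

\begin{theorem}\label{thm:thin}
A reduced face $F$ with $n-1$ elements lies in exactly two reduced facets.
They are $F\cup\{\mu|\nu\}$ and $F\cup\{\nu|\mu\}$, where $\mu,\nu$ are given by Proposition~\ref{prop:extend} applied to $F$ and the straight walks.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:extend} gives these two facets.
The $\g$-vectors of a reduced face are linearly independent: otherwise, moving the negative terms of a relation to the other side contradicts Lemma~\ref{lem:g}.
So $\g(F)$ spans a hyperplane, which contains the $\g$-vector of no walk completing $F$.

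If there were three such walks, two of them, say $\omega$ and $\omega'$, would have their $\g$-vectors on the same side of this hyperplane.
Then
\[
\g(\omega)=t\,\g(\omega')+\sum_{\lambda\in F}c_\lambda\,\g(\lambda) \qquad\text{with } t>0.
\]
Move the terms with $c_\lambda<0$ to the left.
We get two different weightings, supported on $F\cup\{\omega\}$ and $F\cup\{\omega'\}$, with the same vector.
This contradicts Lemma~\ref{lem:g}.
\end{proof}

The theorem describes mutation explicitly.
Remove a bending walk from a facet, choose a state without a fork, and take $\mu$ and $\nu$ as above.
Write $\mu=\rho\sigma\tau'$ and $\nu=\rho'\sigma\tau$, where $\sigma$ is their longest common factor ending at the mark.
The removed walk is one of $\rho\sigma\tau$ and $\rho'\sigma\tau'$, and mutation replaces it with the other.
This is the exchange of~\cite[Prop.~5.16]{PPP18}, located here from the remaining walks instead of from distinguished arrows.

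\end{document}
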